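\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\maF}{\mathcal{F}}
\newcommand{\maK}{\mathcal{K}}
\newcommand{\maS}{\mathcal{S}}
\newcommand{\maW}{\mathcal{W}}
\newcommand{\CI}{C^\infty}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}

\title[Weighted regularity by integration by parts]
{Weighted regularity for eigenfunctions of Schr\"odinger operators
by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ammann, Carvalho, and Nistor: the
$L^2$-eigenfunctions of an $N$-electron Schr\"odinger operator lie in
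the Babu\v{s}ka--Kondratiev spaces $\maK^m_a(\RR^{3N},r_S)$ for all
$m\ge0$ and $a\le0$. Each further derivative is obtained from one
integration by parts against an explicit Lipschitz weight. As in the
original theorem, the coefficients of the Coulomb terms may be any
smooth functions on the blown-up configuration space. The same argument
gives the optimal range $a<3/2$ for one electron and several nuclei.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the weighted Sobolev regularity
of the eigenfunctions of $-\Delta+V$, where
\begin{equation}\label{eq.V}
  V(x)=\sum_{1\le j\le N}\frac{b_j}{|x_j|}
      +\sum_{1\le i<j\le N}\frac{c_{ij}}{|x_i-x_j|},
  \qquad x=(x_1,\dots,x_N)\in(\RR^3)^N .
\end{equation}
Constant coefficients $b_j<0$ and $c_{ij}>0$ describe an atom with a
fixed nucleus. We impose no sign conditions, and we allow variable
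coefficients. By an eigenfunction we mean a distribution solution
$u\in L^2(\RR^{3N})$ of
\begin{equation}\label{eq.eigen}
  -\Delta u+Vu=\lambda u .
\end{equation}

Let $S$ be the union of the collision planes $\{x_j=0\}$ and
$\{x_i=x_j\}$. An eigenfunction is smooth off $S$ and locally Lipschitz
\cite{Kato}, but its higher derivatives are in general unbounded near
$S$. For constant coefficients, its structure at simple collisions is
described in \cite{FHHS}. To measure the growth of the derivatives near
all of $S$, one takes a weight $r\ge0$ on $\RR^n$ and uses the
Babu\v{s}ka--Kondratiev spaces
\begin{equation}\label{eq.K}
  \maK^m_a(\RR^n,r):=\{u\mid r^{|\alpha|-a}\pa^\alpha u\in L^2(\{r>0\}),
  \ |\alpha|\le m\},
\end{equation}
with derivatives taken in the open set $\{r>0\}$. Two weights will
occur. One is the distance $r_S$ to the closure of $S$ in the ball
compactification of $\RR^n$. The other is
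\begin{equation*}
  \delta(x):=\min\{1,\dist(x,S)\},
\end{equation*}
where $\dist$ is the Euclidean distance. Ammann, Carvalho, and Nistor
\cite[Theorem~4.3]{ACN} proved that every eigenfunction satisfies
\begin{equation}\label{eq.main}
  u\in\maK^m_a(\RR^{3N},r_S)\qquad\text{for all $m\ge0$ and $a\le0$,}
\end{equation}
provided that $b_j$ and $c_{ij}$ are smooth on a certain iterated
blow-up $\SS$ of the ball. Our main result, Theorem~\ref{thm.main},
contains \eqref{eq.main} in this generality, together with the
description of the space \eqref{eq.K} as a Sobolev space on $\SS$.

We know of two earlier approaches. The proof in \cite{ACN} makes $\SS$
into a Lie manifold, changes the metric conformally, and applies the
regularity theorem for elliptic operators on Lie manifolds. Ammann,
Mougel, and Nistor \cite{AMN} used further blow-ups to replace $r_S$
with the larger weight $\delta$. The second approach is closer to ours.
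Fournais and S{\o}rensen \cite{FS} remove a Jastrow factor from $u$,
rescale the equation on balls of radius comparable to $\delta$, apply
interior elliptic estimates on each ball, and integrate the resulting
bounds; see also \cite{HS}. For coefficients that are constant or
depend only on the direction of $x_j$ or $x_i-x_j$, they obtain
$u\in\maK^m_a(\RR^{3N},\delta)$ for all $a<3/2$. They also obtain
pointwise, $L^p$, and anisotropic estimates, which we do not recover.
For \eqref{eq.main} alone the Jastrow factor can be dropped, and what
remains is the usual method of rescaling and summing local estimates,
familiar from the theory of conical points \cite{Kondratiev}.

Our proof uses no Lie manifolds, coverings by balls, rescaling, or
a~priori elliptic estimates. We differentiate \eqref{eq.eigen} $k$
times, multiply by $\eta^2\nabla^k\bar u$, where
\begin{equation*}
  \eta=\delta^{k}\bigl(\delta-\epsilon\sqrt{1+|x|^2}\,\bigr)_+ ,
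\end{equation*}
and integrate by parts. Since $\eta\le\delta^{k+1}$ and
$|\nabla\eta|\le C\delta^k$, this bounds $\eta\nabla^{k+1}u$ in terms of
the weighted derivatives of lower order, uniformly in $\epsilon$. Only
the Lipschitz continuity of $\delta$ is used, so the way in which the
planes meet plays no part. For constant coefficients this is the whole
proof. For variable coefficients we also need to know that a smooth
function on $\SS$ loses at most one power of $\delta$ per derivative,
and we prove this by the chain rule. No result of \cite{ACN}, \cite{AMN},
or \cite{FS} is used.

The tools are classical. The integration by parts is that of
Caccioppoli's inequality, with Lipschitz weights as in Agmon's work on
decay \cite{Agmon}. Projective coordinates on blow-ups are standard
\cite{Grieser}, and their use for arrangements of subspaces follows De
Concini and Procesi \cite{DP}. Our contribution is to reduce the
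theorem to these two computations.

The paper is arranged as follows. Section~\ref{sec.blowup} recalls the
space $\SS$ and estimates the derivatives of its smooth functions; a
reader interested in constant coefficients may skip it.
Section~\ref{sec.energy} contains the integration by parts. In
Section~\ref{sec.reg} we deduce \eqref{eq.main}, and then the range
$a<3/2$ for one electron and several nuclei.

Throughout, $\jx:=(1+|x|^2)^{1/2}$, and $\nabla^kf$ is the array of all
derivatives $\pa_{i_1}\cdots\pa_{i_k}f$, with the Euclidean norm. We
write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the point, and
$f\approx g$ if $f\lesssim g\lesssim f$. Constants may depend on the
order of differentiation.

\section{Smooth functions on blow-ups}\label{sec.blowup}

\subsection{Definitions}
Let $X$ be a closed subset of a manifold with corners $Q$, given near
each of its points by $y=0$ in coordinates
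$(s,z,y)\in[0,\infty)^p\times\RR^l\times\RR^k$. The \emph{blow-up} of
$Q$ along $X$ is obtained by replacing $y$ with its polar coordinates
$(|y|,y/|y|)\in[0,\infty)\times S^{k-1}$. This construction is local,
is independent of the coordinates, and leaves $Q\setminus X$ unchanged;
see \cite{Grieser}. A \emph{radial function} is a smooth function on
the blow-up that is positive on $Q\setminus X$ and is locally a
positive smooth multiple of $|y|$. The \emph{lift} of another closed
set $X'$ is the closure of $X'\setminus X$ in the blow-up.

To blow up a finite family of sets, we order it so that each member
precedes the members that contain it. We blow up the first member, lift
the others, and repeat. We denote by $\rho$ the product of radial
functions, one for each step. Any such order and any such functions are
allowed. The proof of Lemma~\ref{lem.local} will show that, for the
families below, each lift has the local form required for the next
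step.

Let $M$ be the ball compactification of $\RR^n$, with coordinates
$1/|x|$ and $x/|x|$ near its boundary. Let $\maS$ be a finite non-empty
family consisting of either
\begin{enumerate}
\item[(a)] proper linear subspaces of $\RR^n$, closed under
intersections, or
\item[(b)] points of $\RR^n$,
\end{enumerate}
and let $S$ be its union. We define $\SS$ as the blow-up of $M$ along
the closures of the members of $\maS$. Its interior is
$\RR^n\setminus S$. We let $r_S$ be any function comparable to the
distance to $\overline S$ in a metric on $M$ that is smooth up to the
boundary. These definitions include the objects $\SS$, $\rho$, and $r_S$
of \cite{ACN}.

\subsection{The linear model}
Let $E$ be a Euclidean space and $\maF$ a finite, possibly empty, family
of proper linear subspaces of $E$, closed under intersections. The
\emph{linear model} of $\maF$ is the space $[0,\infty)^p\times E$, with
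coordinates $(s,v)$, together with the sets $[0,\infty)^p\times Y$,
$Y\in\maF$. We put
\begin{equation*}
  d(s,v):=\min\bigl(\{1\}\cup\{\dist(v,Y)\mid Y\in\maF\}\bigr).
\end{equation*}

\begin{lemma}\label{lem.local}
Let $\gamma\in\RR$ and $j\ge0$. Let $b$ be smooth on the part of the
blown-up linear model that lies over a neighborhood of the origin. Then,
at the points near the origin where $d>0$,
\begin{equation*}
  |\nabla_{s,v}^j(\rho^\gamma b)|\lesssim d^{\gamma-j}.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on the number of members of $\maF$. If there are none,
then $\rho=d=1$ and the claim is clear. Otherwise the smallest member
$Y_0$ is blown up first. Write $v=z+y$ with $z\in Y_0$ and
$y\perp Y_0$. Fix a unit vector $e\perp Y_0$ and put
\begin{equation*}
  y=t(e+w),\qquad t\ge0,\quad w\perp Y_0+\RR e .
\end{equation*}
Then $(s,t,z+w)\in[0,\infty)^{p+1}\times e^\perp$ are coordinates on the
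first blow-up, and $t$ is a radial function there. We work near the
origin of these new coordinates.

For $Y\in\maF$ we have $\dist(v,Y)=t\dist(e+w,Y)$. If $e\notin Y$, as is
the case for $Y_0$, this is comparable to $t$, and the lift of $Y$
avoids our neighborhood. If $e\in Y$, it equals
$t\dist(z+w,Y\cap e^\perp)$, and the lift of $Y$ is
$\{z+w\in Y\cap e^\perp\}$. The remaining blow-ups are therefore those
of the linear model of the smaller family
\begin{equation*}
  \maF':=\{Y\cap e^\perp\mid e\in Y\in\maF\}.
\end{equation*}
Marking the objects of this model with a prime, we get $d\approx td'$,
and $\rho$ is a positive smooth multiple of $t\rho'$. Hence
$\rho^\gamma b=t^\gamma f$, where $f$ is $(\rho')^\gamma$ times a smooth
function on the blow-up. By the induction hypothesis and $d'\le1$, all
derivatives of $f$ of order at most $j$ in the new coordinates are
$O((d')^{\gamma-j})$.

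The old partial derivatives have the form $t^{-1}Z$, where $Z$ is one of
\begin{equation*}
  t\pa_{s_i},\qquad t\pa_{z_i},\qquad \pa_{w_i},\qquad
  t\pa_t-w\cdot\pa_w .
\end{equation*}
In each case $Zt$ is $0$ or $t$. So an old derivative of order $j$ of
$t^\gamma f$ equals $t^{\gamma-j}$ times a combination, with polynomial
coefficients, of new derivatives of $f$ of order at most $j$. It is thus
$O((td')^{\gamma-j})=O(d^{\gamma-j})$.

This proves the estimate for $|s|,|z|,t,|w|<\epsilon_e$, with some
$\epsilon_e>0$. Finitely many of the cones
$\{t(e+w)\mid t>0,\ |w|<\epsilon_e\}$ cover $Y_0^\perp\setminus\{0\}$,
and $t\le|y|$. The lemma follows.
\end{proof}

\subsection{Weights and Sobolev spaces}
We now return to $\SS$, and to derivatives in the Euclidean coordinates.

\begin{prop}\label{prop.symbol}
On $\RR^n\setminus S$ we have
\begin{enumerate}
\item[(i)] $\rho\approx r_S\approx\min\{1,\dist(x,S)/\jx\}\le\delta$;
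\item[(ii)] $|\nabla^j(\rho^\gamma b)|\lesssim\rho^\gamma\delta^{-j}$
for all $b\in\CI(\SS)$, $\gamma\in\RR$, and $j\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
As $M$ is compact, it suffices to work near one point $q\in M$. If
$q\in\RR^n$, we use the chart $v=x-q$. If $q$ is the point at infinity
in the direction of a unit vector $e$, we use the chart
\begin{equation*}
  x=(e+v)/s,\qquad s\ge0,\quad v\perp e,
\end{equation*}
in which $s\approx\jx^{-1}$. The members $Y\in\maS$ whose closures
contain $q$ form a linear model, with subspaces $Y-q$ in the first
chart and $Y\cap e^\perp$ in the second. The other members do not
affect the blow-up near $q$.

A smooth metric on $M$ is locally comparable to the flat metric of the
chart, so $r_S\approx d$. Next,
$d\approx\min\{1,\dist(x,S)/\jx\}$. This is clear in the first chart. In
the second, it follows in case (a) from $s\dist(x,Y)=\dist(e+v,Y)$,
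while in case (b) both sides are comparable to $1$. Finally,
Lemma~\ref{lem.local} with $b=1$, $j=0$, and $\gamma=\pm1$ gives
$\rho\approx d$. This proves (i).

In the second chart, the Euclidean partial derivatives are
$s\pa_{v_i}$ and $-s(s\pa_s+v\cdot\pa_v)$. A Euclidean derivative of
order $j$ is therefore $s^j$ times a combination, with polynomial
coefficients, of derivatives of order at most $j$ in $(s,v)$. So in both
charts Lemma~\ref{lem.local} gives
$|\nabla^j(\rho^\gamma b)|\lesssim d^\gamma(\jx d)^{-j}$. Since
$\jx d\approx\min\{\jx,\dist(x,S)\}\ge\delta$, we obtain (ii).
\end{proof}

The theorem in \cite{ACN} is also phrased in terms of the
$\CI(\SS)$-module $\maW$ generated by $\rho\pa_1,\dots,\rho\pa_n$ and
the metric $\rho^{-2}dx^2$. The associated Sobolev space
$W^{m,2}(\SS,\maW)$ consists of the functions $f$ such that
$Z_1\cdots Z_jf\in L^2(\rho^{-n}dx)$ whenever $0\le j\le m$ and
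$Z_1,\dots,Z_j\in\maW$.

\begin{cor}\label{cor.spaces}
$\maK^m_a(\RR^n,r_S)=\rho^{a-n/2}W^{m,2}(\SS,\maW)$ for all $m\ge0$ and
$a\in\RR$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop.symbol}, $r_S\approx\rho$ and
$|\nabla^j(\rho^\gamma b)|\lesssim\rho^{\gamma-j}$. The Leibniz rule
then gives
\begin{equation*}
  \rho^{-n/2}Z_1\cdots Z_j(\rho^{n/2-a}u)
  =\sum_{|\alpha|\le j}c_\alpha\,\rho^{|\alpha|-a}\pa^\alpha u
\end{equation*}
with bounded functions $c_\alpha$, which proves the inclusion $\subset$.
If $Z_l=\rho\pa_{i_l}$ for all $l$, the only term of order $j$ on the
right is $\rho^{j-a}\pa_{i_1}\cdots\pa_{i_j}u$. The opposite inclusion
follows by induction on $j$.
\end{proof}

\section{The weighted energy estimate}\label{sec.energy}

This section is independent of the previous one. From elliptic theory
we use only the following qualitative fact
\cite[Theorem~8.12 and its corollary]{Rudin}: if a vector field $A$ and
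a function $B$ are smooth on an open set $\Omega\subset\RR^n$, then
every distribution solution of
\begin{equation}\label{eq.general}
  \Delta u=A\cdot\nabla u+Bu
\end{equation}
in $\Omega$ is smooth in $\Omega$. All functions may be complex valued.

\begin{prop}\label{prop.energy}
Let $r:\RR^n\to[0,1]$ be Lipschitz, $\Omega:=\{r>0\}$, and $a\in\RR$.
Let $A$ and $B$ be smooth on $\Omega$, with
\begin{equation*}
  |\nabla^jA|\lesssim r^{-1-j},\qquad |\nabla^jB|\lesssim r^{-2-j}
  \qquad\text{for all }j\ge0 .
\end{equation*}
If $u$ solves \eqref{eq.general} in $\Omega$ and
$r^{-a}u\in L^2(\Omega)$, then $u\in\maK^m_a(\RR^n,r)$ for all $m$.
\end{prop}

\begin{proof}
The function $u$ is smooth in $\Omega$. Assume that
\begin{equation*}
  F:=\sum_{j\le k}r^{j-a}|\nabla^ju|\in L^2(\Omega),
\end{equation*}
which is true for $k=0$. Put $v:=\nabla^ku$. We have to show that
$r^{k+1-a}\nabla v\in L^2(\Omega)$. The definition of $F$ and the
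Leibniz rule applied to \eqref{eq.general} give
\begin{equation}\label{eq.leibniz}
  |v|\le r^{a-k}F,\qquad
  |\Delta v|\lesssim r^{-1}|\nabla v|+r^{a-k-2}F .
\end{equation}
For $0<\epsilon<1$, let
\begin{equation*}
  \eta:=r^{k-a}\,(r-\epsilon\jx)_+ .
\end{equation*}
On the support of $\eta$ we have $r\ge\epsilon$ and
$|x|\le1/\epsilon$. So $\eta$ is a Lipschitz function with compact
support in $\Omega$. Uniformly in $\epsilon$, it satisfies
\begin{equation}\label{eq.eta}
  0\le\eta\le r^{k+1-a},\qquad |\nabla\eta|\lesssim r^{k-a}
  \quad\text{a.e.}
\end{equation}
We integrate by parts, summing over the components of $v$, and then
insert \eqref{eq.leibniz} and \eqref{eq.eta}:
\begin{align*}
  \int\eta^2|\nabla v|^2
  &=-\int\eta^2\,\bar v\,\Delta v
    -2\int\eta\,\bar v\,\nabla\eta\cdot\nabla v\\
  &\le C\int\bigl(F\,\eta|\nabla v|+F^2\bigr)
   \le\frac12\int\eta^2|\nabla v|^2+C'\int F^2 .
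\end{align*}
The left-hand side is finite, so it is at most $2C'\int F^2$, where $C'$
does not depend on $\epsilon$. As $\epsilon$ decreases to $0$, the
function $\eta$ increases to $r^{k+1-a}$. Monotone convergence completes
the induction step.
\end{proof}

\section{Regularity of eigenfunctions}\label{sec.reg}

\subsection{Several electrons}
Let $n=3N$, and let $\maS$ consist of the collision planes and their
intersections. As in \cite{ACN}, planes whose terms are absent from
\eqref{eq.V} may be left out. Our main result is the following.

\begin{thm}\label{thm.main}
Let $V$ be given by \eqref{eq.V}, with $b_j,c_{ij}\in\CI(\SS)$. If
$u\in L^2(\RR^{3N})$ satisfies $(-\Delta+V)u=\lambda u$ in the sense of
distributions on $\RR^{3N}\setminus S$, then
\begin{equation*}
  u\in\maK^m_a(\RR^{3N},\delta)\subset\maK^m_a(\RR^{3N},r_S)
  =\rho^{a-3N/2}W^{m,2}(\SS,\maW)
\end{equation*}
for all $m\ge0$ and all $a\le0$.
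\end{thm}

\begin{proof}
Let $y$ be one of the vectors $x_j$ or $x_i-x_j$ occurring in $V$. Then
$|y|\ge\delta$, so homogeneity gives
$|\nabla^k(1/|y|)|\lesssim\delta^{-1-k}$. The derivatives of order $k$
of $b_j$ and $c_{ij}$ are $O(\delta^{-k})$, by
Proposition~\ref{prop.symbol}(ii). Hence
\begin{equation}\label{eq.Vbound}
  |\nabla^k(V-\lambda)|\lesssim\delta^{-1-k}\le\delta^{-2-k}.
\end{equation}
Since $a\le0$, we have $\delta^{-a}u\in L^2$.
Proposition~\ref{prop.energy} with $r=\delta$, $A=0$, and $B=V-\lambda$
now yields $u\in\maK^m_a(\RR^{3N},\delta)$. The inclusion holds because
$r_S\lesssim\delta$ and $|\alpha|-a\ge0$. The equality is
Corollary~\ref{cor.spaces}.
\end{proof}

For constant coefficients, \eqref{eq.main} needs nothing from
Section~\ref{sec.blowup} except $r_S\lesssim\delta$. That inequality is
immediate, since a smooth metric on $M$ has finite diameter and is
bounded by a multiple of the Euclidean metric.

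\subsection{Positive exponents; one electron and several nuclei}
Proposition~\ref{prop.energy} holds for every $a$, so to enlarge the
range of $a$ we only have to estimate $u$ itself. For this we use the
equation across $S$, where $A\cdot\nabla u$ is understood as
$\dv(Au)-(\dv A)u$.

\begin{thm}\label{thm.positive}
Let $S\subset\RR^n$ be a finite union of affine subspaces of
codimension~$3$. Let $A$ and $B$ be smooth off $S$, with
$|\nabla^jA|\lesssim\delta^{-j}$ and
$|\nabla^jB|\lesssim\delta^{-1-j}$ for all $j\ge0$. If $u\in L^2(\RR^n)$
solves \eqref{eq.general} in the sense of distributions on $\RR^n$, then
$u\in\maK^m_a(\RR^n,\delta)$ for all $m\ge0$ and all $a<3/2$.
\end{thm}

\begin{proof}
We may assume that $a\ge0$. For functions $g$ on $\RR^3$ we have Hardy's
inequality $\||y|^{-1}g\|_{L^2}\le2\|\nabla g\|_{L^2}$ and Sobolev's
inequality $\|g\|_{L^\infty}\le C\|g\|_{H^2}$. Moreover, $|y|^{-2a}$ is
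integrable on the unit ball. We apply these facts on the
three-dimensional slices orthogonal to each of the subspaces, integrate
over the slices, and add. This gives
\begin{equation}\label{eq.hardy}
  \|\delta^{-1}f\|_{L^2}\le C\|f\|_{H^1},\qquad
  \|\delta^{-a}f\|_{L^2}\le C\|f\|_{H^2}.
\end{equation}
By the first inequality, multiplication by a function that is
$O(\delta^{-1})$ maps $H^1$ to $L^2$ and, by duality, $L^2$ to $H^{-1}$.
Thus $\Delta u=\dv(Au)+(B-\dv A)u\in H^{-1}$, and the Fourier transform
shows that $u\in H^1$. Now $A\in H^1_{\rm loc}(\RR^n)$, because it is
bounded, is smooth along almost every line parallel to an axis, and has
gradient $O(\delta^{-1})$. So the product rule applies and gives
$\Delta u=A\cdot\nabla u+Bu\in L^2$. Hence $u\in H^2$, and
$\delta^{-a}u\in L^2$ by \eqref{eq.hardy}. We conclude by
Proposition~\ref{prop.energy}.
\end{proof}

In view of \eqref{eq.Vbound}, this theorem applies to the eigenfunctions
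of $-\Delta+V$ for every $N$ and all coefficients in $\CI(\SS)$; for
constant or angular coefficients the conclusion is due to \cite{FS}. It
also contains the one-electron result \cite[Theorem~4.6]{ACN}, which
allows a magnetic potential.

\begin{cor}\label{cor.one}
Let $S\subset\RR^3$ be finite, and let
$\kappa_1,\kappa_2,\kappa_3,V_0\in\CI(\SS)$ be real valued. If
$u\in L^2(\RR^3)$ satisfies
\begin{equation*}
  -\sum_{l=1}^3(\pa_l-i\kappa_l)^2u+\frac{V_0}{\rho}\,u=\lambda u
\end{equation*}
in the sense of distributions, then $u\in\maK^m_a(\RR^3,r_S)$ for all
$m\ge0$ and all $a<3/2$.
\end{cor}

\begin{proof}
As $S$ is bounded, Proposition~\ref{prop.symbol}(i) gives
$\rho\approx r_S\approx\delta$. The equation is \eqref{eq.general} with
$A=2i\kappa$ and $B=i\dv\kappa+|\kappa|^2+V_0/\rho-\lambda$. These
coefficients satisfy the hypotheses of Theorem~\ref{thm.positive}, by
Proposition~\ref{prop.symbol}(ii).
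\end{proof}

The bound $3/2$ cannot be improved: $u=e^{-|x|}$ is an eigenfunction of
$-\Delta-2/|x|$ on $\RR^3$, and $|x|^{-3/2}u$ is not square integrable
near the origin.

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Mathematical Notes 29, Princeton
University Press, 1982.

\bibitem{ACN}
B.~Ammann, C.~Carvalho, and V.~Nistor, \emph{Regularity for
eigenfunctions of Schr\"odinger operators}, Lett. Math. Phys.
\textbf{101} (2012), 49--84; arXiv:1010.1712.

\bibitem{AMN}
B.~Ammann, J.~Mougel, and V.~Nistor, \emph{A regularity result for the
bound states of $N$-body Schr\"odinger operators: blow-ups and Lie
manifolds}, Lett. Math. Phys. \textbf{113} (2023), article 26;
arXiv:2012.13902.

\bibitem{DP}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

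\bibitem{FHHS}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and
T.~{\O}stergaard S{\o}rensen, \emph{Analytic structure of many-body
Coulombic wave functions}, Comm. Math. Phys. \textbf{289} (2009),
291--310.

\bibitem{FS}
S.~Fournais and T.~{\O}stergaard S{\o}rensen, \emph{Estimates on
derivatives of Coulombic wave functions and their electron densities},
J. Reine Angew. Math. \textbf{775} (2021), 1--38; arXiv:1803.03495.

\bibitem{Grieser}
D.~Grieser, \emph{Scales, blow-up and quasimode constructions},
arXiv:1607.04171.

\bibitem{HS}
P.~Hearnshaw and A.~V. Sobolev, \emph{The diagonal behaviour of the
one-particle Coulombic density matrix}, arXiv:2207.03963.

\bibitem{Kato}
T.~Kato, \emph{On the eigenfunctions of many-particle systems in quantum
mechanics}, Comm. Pure Appl. Math. \textbf{10} (1957), 151--177.

\bibitem{Kondratiev}
V.~A. Kondratiev, \emph{Boundary value problems for elliptic equations
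in domains with conical or angular points}, Trudy Moskov. Mat.
Ob\v{s}\v{c}. \textbf{16} (1967), 209--292.

\bibitem{Rudin}
W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\end{thebibliography}

\end{document}
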